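\documentclass[oneside,english]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\pv}{\dot\partial}

\begin{document}

\title[Eliminating the multiplier]{Eliminating the multiplier from the generalized Helmholtz conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study when the generalized Helmholtz conditions, which are differential equations for an unknown multiplier, can be replaced by conditions on the given second order system and force field alone. For a class of smooth systems in any dimension, which contains all those whose Jacobi endomorphism has distinct eigenvalues, we prove that on a dense open set a finite linear system of explicit order decides the existence of a Lagrangian. In dimension two, formal solvability implies smooth solvability on a dense open set for every system. No such result holds in general, because every linear system of partial differential equations can be encoded in the inverse problem. We obtain, in every dimension $n\geq7$, smooth data that admit a formal Lagrangian at every point and a Lagrangian on no open set. We also prove that the classic inverse problem, at a given point and for polynomial systems, is algorithmically undecidable.
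\end{abstract}

\maketitle

\section{Introduction}

The inverse problem for non-conservative Lagrangian systems starts from a system of second order ordinary differential equations
\begin{equation}\label{sode}
\ddot x^i+2G^i(x,\dot x)=0,\qquad 1\le i\le n,
\end{equation}
and a force field $\sigma=\sigma_i(x,\dot x)dx^i$. It asks for a Lagrangian $L$ such that all solutions of \eqref{sode} satisfy
\begin{equation}\label{lag}
\frac{d}{dt}\frac{\partial L}{\partial\dot x^i}-\frac{\partial L}{\partial x^i}=\sigma_i .
\end{equation}
The classic problem is the case where $\sigma=0$ and $L$ is regular. Bucataru and Constantinescu \cite[Theorem 3.2]{BC} proved that $L$ exists exactly when three generalized Helmholtz conditions can be satisfied. This extends the results of \cite{MSC} on dissipative and gyroscopic forces. Their conditions are partial differential equations for an auxiliary unknown, a semi-basic $1$-form or a multiplier matrix. One would like to eliminate this unknown and be left with conditions on $G^i$, $\sigma_i$ and their derivatives.

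For $\sigma=0$ and time-dependent Lagrangians, Douglas \cite{Douglas} carried out this elimination in dimension two. In higher dimensions it has been done for special classes, defined through the Jacobi endomorphism $\Phi$. These include scalar $\Phi$ \cite{AT}, and diagonalizable $\Phi$ with distinct eigenvalues for which all, or all but one, of the eigen co-distributions are integrable \cite{CPST,DP16}. We refer to \cite{DP21,PMM} for further cases and the present state of the problem, and to \cite{KM,MM} for its projective version. The general existence tools in this literature are the theorems of Riquier and Cartan--K\"ahler, which require analytic data. Here the data are only smooth and the force field is arbitrary.

The paper is organized as follows. Section \ref{s2} fixes the notation. In Section \ref{s3} we note that the second generalized Helmholtz condition has to be checked at only $n-1$ velocities in each fibre, and we introduce the class of $r$-simple semisprays. It contains all semisprays for which $\Phi$ has distinct real or complex eigenvalues. It also contains all those for which $\Phi,\nabla\Phi,\dots,\nabla^r\Phi$ have no common complex eigen-covector.

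Our first main result is Theorem \ref{main} of Section \ref{s4}. For an $r$-simple semispray, at the points of a dense open set, \eqref{lag} has a smooth solution with a prescribed Hessian if and only if it has one to order $r+3(n+2)^2$. The latter is a finite system of linear equations, and no integrability assumption on eigenspaces is made. In Section \ref{s5} we prove the corresponding statement, with infinite order, for every semispray in dimension two.

Our second main result is Theorem \ref{univ} of Section \ref{s6}. It shows that the local solvability of any linear system of partial differential equations is an instance of the classic inverse problem. Section \ref{s7} draws two consequences. No condition on Taylor series can characterize smooth systems of Lagrangian type, even on a dense open set, if $n\ge7$, or if $n\geq14$ in the classic problem (Theorem \ref{lewy}). In a sufficiently large fixed dimension, no algorithm decides whether a polynomial system has a regular Lagrangian near a given point (Theorem \ref{undec}).

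We do not determine the smallest dimension in which the elimination fails: with forces, it lies between $3$ and $7$. Nor do we settle the classic problem restricted to positive definite Lagrangians.

\section{The geometric setting}\label{s2}

\subsection{Semisprays}

Let $M$ be an $n$-dimensional manifold and $(x^i,y^i)$ induced coordinates on $TM$. We write $\partial_i=\partial/\partial x^i$ and $\pv_i=\partial/\partial y^i$. All objects are $C^\infty$ on an open set $U\subset TM$, and ``locally'' refers to $TM$. The system \eqref{sode} is represented by the semispray $S=y^i\partial_i-2G^i\pv_i$. As in \cite{BC}, we put
\[
N^i_j=\pv_jG^i,\qquad \delta_i=\partial_i-N^j_i\pv_j,\qquad \delta y^i=dy^i+N^i_jdx^j .
\]
The Jacobi endomorphism $\Phi$ has components $R^i_j=2\partial_jG^i-S(N^i_j)-N^i_kN^k_j$, and
\begin{equation}\label{br}
[S,\pv_i]=-\delta_i+N^j_i\pv_j,\qquad [S,\delta_i]=N^j_i\delta_j+R^j_i\pv_j .
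\end{equation}
The dynamical covariant derivative acts on tensor fields along $TM\to M$ by $\nabla f=Sf$ and $\nabla\partial_j=N^i_j\partial_i$. We set $\Phi_j=\nabla^j\Phi$. The horizontal Berwald derivative of a tensor field $T$ satisfies
\begin{equation}\label{comm}
T_{|l}=\pv_l(\nabla T)-(\nabla\pv T)_l .
\end{equation}
For a symmetric tensor $g$ and an endomorphism $A$ we write
\[
(g\wedge A)_{ij}=g_{ik}A^k_j-g_{jk}A^k_i,\qquad \Omega_g=g_{ij}\,\delta y^j\wedge dx^i .
\]

\subsection{Exact and formal Lagrangians}

Equations \eqref{lag} mean that $\delta_SL=\sigma$, where
\[
\delta_SL=\bigl(S(\pv_iL)-\partial_iL\bigr)dx^i .
\]
By the Hessian of $L$ we always mean $g_{ij}=\pv_i\pv_jL$. An equation \emph{holds to order $k$} at a point if its two sides have the same derivatives of order at most $k$ there.

\begin{defn}
For $u\in U$, let $\HH(u)$ be the set of Hessians at $u$ of the functions $L$ that satisfy $\delta_SL=\sigma$ near $u$. For $k\le\infty$, let $\HH_k(u)$ be the set of Hessians at $u$ of the functions that satisfy this equation to order $k$ at $u$.
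\end{defn}

Clearly $\HH(u)\subset\HH_\infty(u)\subset\HH_k(u)$. There is a non-trivial, regular or positive definite Lagrangian near $u$ precisely when $\HH(u)$ contains a non-zero, invertible or positive definite matrix. For finite $k$, the set $\HH_k(u)$ is found by linear algebra. The unknowns are the Taylor coefficients of $L$ up to order $k+2$, and the coefficients of the equations are determined by the $k$-jets of $S$ and $\sigma$ at $u$.

To \emph{shrink} $U$ means to replace it by a non-empty open subset, usually so that finitely many ranks become constant. If a pointwise statement holds after shrinking, whichever open set we start from, then it holds on a dense open subset of $U$.

\section{Generalized Helmholtz conditions and their prolongation}\label{s3}

For a force field $\sigma$ define
\[
P(\sigma)_{ij}=\tfrac12(\pv_j\sigma_i+\pv_i\sigma_j),\qquad
Q(\sigma)_{ij}=\tfrac12\nabla(\pv_j\sigma_i-\pv_i\sigma_j)-(\delta_j\sigma_i-\delta_i\sigma_j).
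\]
A symmetric tensor $g$ is a \emph{multiplier} if it satisfies the local form of the conditions of \cite[Theorem 3.2]{BC}:
\begin{itemize}
\item[$(GH_1)$] $\pv_lg_{ij}$ is totally symmetric;
\item[$(GH_2)$] $g\wedge\Phi=Q(\sigma)$;
\item[$(GH_3)$] $\nabla g=P(\sigma)$.
\end{itemize}
The necessity part of that theorem consists of the identities
\begin{equation}\label{ident}
g\wedge\Phi=Q(\delta_SL),\qquad \nabla g=P(\delta_SL),
\end{equation}
valid for the Hessian $g$ of any function $L$. We give the sufficiency part in a slightly sharper form. The idea of first leaving out the condition on $\Phi$ is taken from \cite[Proposition 3]{MSC}.

\begin{prop}\label{suff}
Let $U=B\times Y$, with $B,Y\subset\R^n$ open and convex. Suppose that $g$ satisfies $(GH_1)$ and $(GH_3)$ on $U$, and satisfies $(GH_2)$ at $n-1$ affinely independent points of each fibre. Then $g$ is the Hessian of a solution of $\delta_SL=\sigma$.
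\end{prop}

\begin{proof}
By $(GH_1)$, $g$ is the Hessian of a function $L'$. Put $\tau=\delta_SL'-\sigma$. By \eqref{ident} and $(GH_3)$ we have $P(\tau)=0$, which is the Euclidean Killing equation in each fibre. Hence $\tau_i=\omega_{ij}(x)y^j+\alpha_i(x)$ with $\omega$ skew-symmetric, and
\[
\bigl(g\wedge\Phi-Q(\sigma)\bigr)_{ij}=Q(\tau)_{ij}
=(\partial_k\omega_{ij}+\partial_i\omega_{jk}+\partial_j\omega_{ki})y^k+\partial_i\alpha_j-\partial_j\alpha_i .
\]
The hypothesis shows that the $3$-form $d\omega$ has a kernel of codimension at most two at each point. So $d\omega=0$, and then $d\alpha=0$. Write $\omega_{ij}=\partial_j\beta_i-\partial_i\beta_j$ and $\alpha=d\varphi$. Then $L=L'-\beta_iy^i+\varphi$ is a solution.
\end{proof}

As in the classic case \cite{Douglas,Sarlet}, applying $\nabla$ to $(GH_2)$ and using $(GH_3)$ gives further algebraic conditions:
\begin{equation}\label{hier}
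g\wedge\Phi_j=Q_j,\qquad Q_0=Q(\sigma),\quad Q_{j+1}=\nabla Q_j-P(\sigma)\wedge\Phi_j .
\end{equation}

\begin{defn}
For $u\in T_xM$, let $W_r(u)$ be the largest subspace of $T^*_xM\otimes\C$ which is invariant under the transposes $\Phi_0^*,\dots,\Phi_r^*$ and on which they commute. We say that $S$ is \emph{$r$-simple} at $u$ if $W_r(u)$ has a basis $\xi^1,\dots,\xi^s$ of common eigenvectors whose $(r+1)$-tuples of eigenvalues are pairwise different. The case $W_r(u)=0$ is allowed.
\end{defn}

If $\Phi(u)$ has $n$ distinct complex eigenvalues, then $S$ is $0$-simple at $u$. This holds for all $2$-jets of semisprays outside a proper algebraic subset. The next lemma explains why only $W_r$ matters.

\begin{lem}\label{kernel}
For a symmetric complex trilinear form $C$ on $T_xM$, put
\[
\kappa(C)=\bigl(C(\Phi_jX,Y,Z)-C(X,\Phi_jY,Z)\bigr)_{0\le j\le r}.
\]
If $S$ is $r$-simple at $u$, then $\ker\kappa$ is spanned by the forms $\xi^a\otimes\xi^a\otimes\xi^a$.
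\end{lem}

\begin{proof}
Let $\kappa(C)=0$. Then $\Phi_j^*C(\cdot,Y,Z)=C(\cdot,\Phi_jY,Z)=C(\cdot,Y,\Phi_jZ)$, and therefore
\[
\Phi_i^*\Phi_j^*C(\cdot,Y,Z)=C(\cdot,\Phi_jY,\Phi_iZ)=\Phi_j^*\Phi_i^*C(\cdot,Y,Z).
\]
So the covectors $C(\cdot,Y,Z)$ span an invariant subspace on which the transposes commute. Hence $C=\sum C_{abc}\,\xi^a\otimes\xi^b\otimes\xi^c$. If $\Phi_j^*\xi^a=\lambda^a_j\xi^a$, the condition $\kappa(C)=0$ reads $(\lambda^a_j-\lambda^b_j)C_{abc}=0$ for all $j$. By symmetry, it says that only the coefficients $C_{aaa}$ can be non-zero.
\end{proof}

\section{The simple case}\label{s4}

In this section we eliminate the multiplier for simple semisprays.

\begin{thm}\label{main}
Let $S$ be a smooth semispray, $r$-simple at every point of $U$, and let $\sigma$ be any smooth force field. Then
\[
\HH(u)=\HH_k(u),\qquad k=r+3(n+2)^2,
\]
for all $u$ in a dense open subset of $U$.
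\end{thm}

Throughout the section, functions, forms and vector fields are complex valued. ``Linear in $w$'' means pointwise linear with smooth coefficients. A subbundle $E$ of the complexified cotangent bundle is \emph{integrable} if $dE\equiv0$ modulo the ideal generated by $E$. We use the following classical fact.

\begin{itemize}
\item[(F)] If $E$ is integrable, and $E=\bar E$ or $E\cap\bar E=0$, then $E$ is locally spanned by differentials of functions, which can be taken real in the first case. Moreover, a $1$-form $\beta$ with $d\beta\equiv0$ modulo $E$ is locally congruent modulo $E$ to an exact form.
\end{itemize}
In the first case this is the Frobenius theorem together with the Poincar\'e lemma. In the second it is Nirenberg's complex Frobenius theorem together with the Poincar\'e lemma for elliptic structures; see \cite{Nirenberg} and \cite[Chapters I and VIII]{BCH}.

\subsection{Systems of Darboux type}

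A \emph{Darboux system} for a vector valued function $w$ is a system
\begin{equation}\label{darb}
dw=Aw+\sum_{a=1}^s\rho_ae_a\eta^a,\qquad \Lambda w=0 .
\end{equation}
Here $A$ is a matrix of $1$-forms, $\Lambda$ is a matrix of functions, and the vector valued functions $e_a$ are pointwise independent. The functions $\rho_a$ are unspecified. The $1$-forms $\eta^a$ are independent, and the line bundles they span belong to a linearly independent family of line bundles which is permuted by complex conjugation.

Suppose that the $e_a$ are the first $s$ standard basis vectors. Exterior differentiation of \eqref{darb} gives $T+\sum e_a\,d\rho_a\wedge\eta^a=0$, where
\[
T(w,\rho)=(dA-A\wedge A)w+\sum_a\rho_a\,(e_a\,d\eta^a-Ae_a\wedge\eta^a).
\]
Every solution therefore satisfies the following equations, which are linear in $(w,\rho)$:
\begin{equation}\label{tors}
T_\alpha\wedge\eta^\alpha=0\quad(\alpha\le s,\ \text{no sum}),\qquad T_\alpha=0\quad(\alpha>s).
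\end{equation}
For real $\eta^a$, the next lemma is a linear case of an integrability theorem of Darboux; see \cite{BJK}. We adapt the usual successive approximations to complex $\eta^a$.

\begin{lem}\label{exist}
If $\Lambda=0$ and \eqref{tors} holds identically in $(w,\rho)$, then \eqref{darb} has a smooth local solution with any prescribed value $w^0$ at any point $u$.
\end{lem}

\begin{proof}
The coefficient of $\rho_a$ in $T_a\wedge\eta^a$ is $d\eta^a\wedge\eta^a$, so this form vanishes. Rescaling $\eta^a$ does not affect the hypothesis. By (F) we may thus assume that $\eta^a=dz^a$ and $z^a(u)=0$, with $z^a$ real for a real line and $z^b=\bar z^a$ for conjugate lines. The real $z^a$ and the real and imaginary parts of the others, counting conjugate pairs once, are part of a coordinate system centred at $u$. Let $B_\varepsilon$ be the corresponding product of closed intervals and discs of radius $\varepsilon$.

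For $\alpha\le s$, let $I_\alpha$ be the ideal generated by $dz^\alpha$. Let $H_\alpha$ be the Poincar\'e homotopy operator of the contraction that fixes $z^\alpha$ and scales the other coordinates. For $\alpha>s$, put $I_\alpha=0$ and scale all coordinates. Then $H_\alpha I_\alpha\subset I_\alpha$, and every $1$-form $\beta$ satisfies
\[
dH_\alpha\beta+H_\alpha d\beta=\beta-\beta^0,
\]
where $\beta^0$ is the pull-back of $\beta$ by the end map of the contraction.

If $\alpha>s$ or $z^\alpha$ is real, then $\beta^0\in I_\alpha$, and we put $K_\alpha\beta=H_\alpha\beta$. Otherwise $\beta^0\equiv b\,d\bar z^\alpha$ modulo $I_\alpha$, for a function $b$ on the disc. In that case we put
\[
K_\alpha\beta=H_\alpha\beta+c(z^\alpha)-c(0),\qquad c=\frac1{\pi z}*(\chi b),
\]
where $0\le\chi\le1$ is a cut-off function supported in $|z|<\varepsilon$ and equal to $1$ on $|z|\le\varepsilon/2$. In all cases $K_\alpha\beta$ vanishes at $u$, and
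\begin{equation}\label{homot}
dK_\alpha\beta\equiv\beta-H_\alpha d\beta\pmod{I_\alpha}\qquad\text{on }B_{\varepsilon/2}.
\end{equation}

Define $(\mathcal Kw)_\alpha=K_\alpha(Aw)_\alpha$. Let $|w|_j$ be the largest supremum on $B_\varepsilon$ of a partial derivative of $w$ of order $j$. The operators $H_\alpha$ and the convolution have norm $O(\varepsilon)$ for the supremum norm. Differentiating under the integral signs gives
\[
|\mathcal Kw|_j\le C\varepsilon|w|_j+C_{j,\varepsilon}\sum_{i<j}|w|_i ,
\]
with $C$ independent of $j$ and of small $\varepsilon$. Take $C\varepsilon<1/2$. For every $j$, the operator $\mathcal K$ is then a contraction of $C^j(B_\varepsilon)$ in the norm $\sum_{i\le j}\lambda^i|w|_i$, if $\lambda>0$ is small enough. So the equation $w=w^0+\mathcal Kw$ has a smooth solution, and $w(u)=w^0$.

Write $dw=Aw+\sum\rho_ae_adz^a+\vartheta$, where for $\alpha\leq s$ the form $\vartheta_\alpha$ has no $dz^\alpha$ component. Then $d(Aw)=T(w,\rho)-A\wedge\vartheta$, and $T_\alpha\in I_\alpha$ by hypothesis. From \eqref{homot} we obtain
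\[
\vartheta_\alpha\equiv H_\alpha(A\wedge\vartheta)_\alpha\pmod{I_\alpha}.
\]
Thus $\sup|\vartheta|\le C'\varepsilon\sup|\vartheta|$ on $B_{\varepsilon/2}$, with $C'$ independent of $\varepsilon$. For small $\varepsilon$ this forces $\vartheta=0$.
\end{proof}

Next we run the usual process of prolongation and projection. The point is that it never leaves the class of Darboux systems.

\begin{prop}\label{reduce}
Suppose that $\dim\ker\Lambda\le m$ everywhere in \eqref{darb}, and put $\mu=m+s(s+1)/2$. For $u$ in a dense open set, the value at $u$ of any solution to order $3\mu+1$ at $u$ is the value of a local solution.
\end{prop}

\begin{proof}
We use induction on $\mu$, the case $\mu=0$ being trivial. We shrink the domain whenever needed; in particular $F=\ker\Lambda$ is a subbundle.

(a) Suppose that some $e_a$ is not a section of $F$. Choose a row $\lambda$ of $\Lambda$ with $\lambda e_a$ nowhere zero. Differentiating $\lambda w=0$ gives
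\[
(d\lambda+\lambda A)w+\sum_b\rho_b(\lambda e_b)\eta^b=0 .
\]
As the $\eta^b$ are independent, $\rho_a$ is linear in $w$ and can be absorbed into $A$. This lowers $s$ by one, and so lowers $\mu$ by $s$.

(b) Otherwise, express $w$ in a frame of $F$ that begins with $e_1,\dots,e_s$. The components of the differential equation along $F$ form a Darboux system with standard $e_a$. The transverse components are its algebraic equations. Adjoin \eqref{tors} to these algebraic equations. There are three possibilities.

If all these equations are trivial, Lemma \ref{exist} finishes the proof.

If they are not all trivial but do not contain $\rho$, they lower $m$, and hence $\mu$.

If some $\rho_a$ occurs in them, take $(w,\rho)$ as the new unknown. Choose vector fields $X_b$ with $\eta^b(X_b)=1$. Contracting $T_b+d\rho_b\wedge\eta^b=0$ with $X_b$ gives $d\rho_b\equiv i_{X_b}T_b$ modulo $\eta^b$. So $(w,\rho)$ satisfies a Darboux system with the same forms $\eta^b$. Its distinguished vectors are the $\rho_b$-directions, and $m$ is replaced by $m+s-1$. Step (a) applies to this system, and the net effect is to lower $\mu$ by one.

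Thus either we have finished, or we have reached a system with smaller $\mu$ after at most three differentiations. A fixed bundle map $\Pi$ sends solutions of the new system to solutions of the old one. Conversely, the same operations turn a solution of the old system to order $k$ at $u$ into a solution of the new one to order $k-3$, whose value is sent by $\Pi(u)$ to the original value. (In (b) one first projects $w$ onto $F$.) The induction hypothesis completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Replace $\sigma$ by $c\sigma$, where $c$ is a new unknown with $dc=0$. The conditions $(GH_1)$--$(GH_3)$ become a homogeneous linear system for $w=(g,c)$, which has $\nu=n(n+1)/2+1$ components.

The space $W_r$ is the common kernel of the maps $[\Phi_i^*,\Phi_j^*]\Psi$, where $\Psi$ runs over the words of length less than $n^2$ in $\Phi^*_0,\dots,\Phi^*_r$. After shrinking, it is a subbundle on which a fixed linear combination of the $\Phi_j^*$ has distinct eigenvalues. So the $\xi^a$ can be chosen smooth. Conjugation permutes the lines they span.

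\emph{First step: a normal form.} The tensor $C_{ijl}=\pv_lg_{ij}$ is totally symmetric. By \eqref{comm} and $(GH_3)$, so is
\[
C'_{ijl}=g_{ij|l}-c\,\pv_lP(\sigma)_{ij}=-(\nabla C)_{ijl}.
\]
The vertical and horizontal derivatives of \eqref{hier}, for $j\le r$, express $\kappa(C)$ and $\kappa(C')$ linearly in $w$. By Lemma \ref{kernel}, $C$ and $C'$ are linear in $w$ modulo the tensors $\xi^a\otimes\xi^a\otimes\xi^a$. Up to terms linear in $w$, we have $dg_{ij}=C_{ijl}\delta y^l+C'_{ijl}dx^l$. Therefore
\begin{equation}\label{planes}
dw=Aw+\sum_ae_a\pi_a,\qquad e_a=(\xi^a\otimes\xi^a,0),
\end{equation}
where $\pi_a$ is a combination of $\xi^a_idx^i$ and $\xi^a_i\delta y^i$. By $(GH_3)$, each $\pi_a(S)$ is linear in $w$. After shrinking and modifying $A$, we may thus require $\pi_a$ to be a section of
\[
E_a=\{\pi\in\operatorname{span}(\xi^a_idx^i,\ \xi^a_i\delta y^i):\ \pi(S)=0\},
\]
a bundle of rank one or two. The $E_a$ are linearly independent and are permuted by conjugation. We may assume that each $E_a$ of rank two is integrable either everywhere or nowhere.

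Let $\Sigma$ be the first order system formed by $(GH_1)$--$(GH_3)$, $dc=0$, and \eqref{planes} with $\pi_a\in E_a$. We take the components $w_\alpha$ of $w$ in a frame that begins with the $e_a$.

\emph{Second step: integrable planes.} Let $I$ be the set of $a$ for which $E_a$ is integrable of rank two. As in \cite{CPST,DP16}, each such plane carries multipliers of its own. Indeed, by (F) we can write $E_a=\operatorname{span}(dz,d\zeta)$, and we rescale $e_a=(g^a,0)$ so that $\Omega_{g^a}=dz\wedge d\zeta$. For $f\in\{1,z,\zeta\}$ the form $f\Omega_{g^a}$ is closed and annihilated by $i_S$, hence invariant under $S$. Closedness gives $(GH_1)$ for $fg^a$. By \eqref{br}, invariance gives $(GH_2)$ and $(GH_3)$ with $c=0$; compare \cite{Crampin}. So $e_a$, $ze_a$ and $\zeta e_a$ solve $\Sigma$.

Substitute these three solutions into any equation of $\Sigma$. We find that $w_a$, for $a\in I$, occurs only through derivatives along vector fields annihilated by $E_a$. These derivatives are prescribed by
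\begin{equation}\label{sink}
dw_a\equiv(Aw)_a\pmod{E_a},
\end{equation}
whose right hand side can be taken free of all $w_b$ with $b\in I$. Using \eqref{sink}, we remove these components from all the other equations. By (F), equation \eqref{sink} has a local solution, with an arbitrary value at a given point, if and only if $d(Aw)_a\equiv0$ modulo $E_a$. We replace \eqref{sink} by this condition. What remains is a first order system for the other components, which we again call $w$. It still contains \eqref{planes}, now with $a\notin I$.

\emph{Third step: non-integrable planes.} If $E_a$ has rank one, let $\eta^a$ span it. If it has rank two, choose vector fields $X,Y$ annihilated by $E_a$ such that $Z_a=[X,Y]$ is nowhere annihilated by $E_a$. Let $\eta^a$ span the line of $E_a$ that vanishes on $Z_a$. We take $X,Y$ real when $E_a$ is real, and make conjugate choices for conjugate bundles. Both $Xw_a$ and $Yw_a$ are linear in $w$, and $\pi_a(X)=\pi_a(Y)=0$. So the identity $Z_aw_a=X(Yw_a)-Y(Xw_a)$ gives an equation
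\begin{equation}\label{bracket}
\pi_a(Z_a)+\sum_{b\ne a}\pi_b(Z_{ab})=\text{a linear function of }w,
\end{equation}
for certain vector fields $Z_{ab}$.

Differentiate \eqref{planes} and \eqref{bracket} once, and regard the results as linear equations for the second derivatives of $w$. A solution of the associated homogeneous equations has the form $\sum e_aq_a$, with $q_a$ in the symmetric square of $E_a$. For $E_a$ of rank two it also satisfies
\[
q_a(\cdot,Z_a)+\sum_{b\neq a}q_b(\cdot,Z_{ab})=0 .
\]
The terms of this sum lie in the independent bundles $E_b$, so $q_a(\cdot,Z_a)=0$. Hence every $q_a$ is a multiple of $\eta^a\otimes\eta^a$.

After shrinking, the second derivatives of $w$ are therefore linear in $(w,dw)$ modulo the tensors $e_a\,\eta^a\otimes\eta^a$. This says that the $1$-jet of $w$ satisfies a Darboux system. As its algebraic equations we take all the equations of order at most one obtained so far. Here $s\le n$, and $m\le\nu+2n$ by \eqref{planes}. Thus $\mu\le n^2+3n+1$.

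\emph{Conclusion.} Let $\delta_SL=\sigma$ hold to order $k$ at $u$, let $g$ be the Hessian of $L$, and let $c=1$. By \eqref{ident}, the conditions $(GH_1)$--$(GH_3)$ hold to order $k-2$. Then \eqref{hier} holds to order $k-r-2$ for $j\le r$, and \eqref{planes} holds to order $k-r-3$. The new equations of the second step and \eqref{bracket} hold to order $k-r-4$. So the final Darboux system holds to order $k-r-5\ge3\mu+1$.

For $u$ in a dense open subset of the shrunken domain, Proposition \ref{reduce} and the second step give a local solution of $\Sigma$ with value $(g(u),1)$. Its real part is a multiplier with value $g(u)$. By Proposition \ref{suff}, $g(u)\in\HH(u)$. \qed

\medskip

An exceptional set cannot be avoided. For $n=1$, $S=y\,\partial/\partial x$ and $\sigma=e^{-1/x^2}y\,dx$, condition $(GH_3)$ reads $y\,\partial g/\partial x=e^{-1/x^2}$. So $\HH(0,0)$ is empty, although $L=y^2/2$ is a solution to infinite order at that point.

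For analytic data, the existence of some finite order at generic points follows from the Cartan--Kuranishi theory. What Theorem \ref{main} adds is smooth solvability and an order quadratic in $n$. For $\sigma=0$ the proof applies unchanged to the time-dependent multipliers of \cite{DP16}. One replaces $dx^i$ and $\delta y^i$ by the forms $\theta^i$ and $\psi^i$ used there, and all $E_a$ then have rank two. This gives a criterion for any number of non-integrable eigen co-distributions, although not a list of cases in the manner of Douglas.

\section{The two-dimensional case}\label{s5}

In dimension two no assumption on the Jacobi endomorphism is needed.

\begin{thm}\label{dim2}
If $n=2$, then for every smooth semispray and every smooth force field we have $\HH(u)=\HH_\infty(u)$ on a dense open set.
\end{thm}

\begin{proof}
We shrink the domain freely. Each reduction below applies both to local solutions and to solutions to infinite order at a point.

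We use the following device twice. Suppose that a vector valued function of $q$ is subject to affine equations $\ell(t,q)$ that depend on an extra variable $t$. Shrink to a product on which the span of all the $\partial_t^j\ell$ has constant dimension. This span is stable under $\partial_t$, hence independent of $t$, and it gives an equivalent system without $t$.

If $\delta_SL=\sigma$, then $\Omega=d(\pv_iL\,dx^i)$ satisfies
\begin{equation}\label{omega}
d\Omega=0,\qquad \mathcal L_S\Omega=d\sigma,\qquad \Omega(\pv_1,\pv_2)=0,
\end{equation}
and $\Omega(u)$ determines the Hessian at $u$. Conversely, a solution of \eqref{omega} is locally $d\theta$ with $\theta$ semi-basic, and $\mathcal L_S\theta-\sigma=dL$ for some $L$. By the proof of \cite[Theorem 3.1]{BC}, we then have $\theta=\pv_iL\,dx^i$ and $\delta_SL=\sigma$. It is therefore enough to study \eqref{omega}.

Assume $y\ne0$. Choose coordinates $(t,q)\in\R\times\R^3$ with $S=\partial_t$, and a $1$-form $\beta$ with $\mathcal L_S\beta=\sigma$. The first two equations in \eqref{omega} say that
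\[
\Omega=d\beta+\omega+dt\wedge dE,
\]
for a closed $2$-form $\omega$ and a function $E$ in the variables $q$. We eliminate $t$ from the third equation. Either the result is inconsistent and there is nothing to prove, or it confines $(\omega,dE)$ to an affine subbundle. Let $\mathcal G$ be the direction of this subbundle.

For $(\omega,\epsilon)\in\mathcal G$, the form $\omega+dt\wedge\epsilon$ annihilates $\pv_1\wedge\pv_2$ and its Lie derivatives along $S$. By \eqref{br}, it annihilates $\delta_1\wedge\pv_2+\pv_1\wedge\delta_2$ and $\delta_1\wedge\delta_2$. So it equals $\Omega_g$ for a symmetric $g$, and $\mathcal G$ has rank at most three. If $\epsilon=i_S\Omega_g$ vanishes, then $g_{ij}y^j=0$. Hence the elements with $\epsilon=0$ form a subbundle of rank at most one. Let $\omega_0$ span it, with $\omega_0=0$ if the rank is zero. The problem now reads
\[
X_jE=f_j,\qquad \omega=\omega_1(dE)+\rho\,\omega_0,\qquad d\omega=0 .
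\]
Here the $X_j$ are independent real vector fields, possibly none, $\omega_1$ is affine, and $\rho$ is an unknown function. We must realize the values of $dE$ and $\rho$ at a given point.

\emph{Case 1: $\omega_0\ne0$.} Complete the equations $X_jE=f_j$ by their commutators. By the Frobenius theorem, every value of $dE$ allowed by the completed system is attained. For given $E$, the equation $d\omega=0$ is a linear ordinary differential equation for $\rho$ along the kernel of $\omega_0$. So any value of $\rho$ is attained as well.

\emph{Case 2: $\omega_0=0$ and $\mathcal G$ has rank three.} There are no $X_j$, and $d\omega=0$ is one second order equation for $E$. Its principal symbol is $\epsilon\wedge\omega$, where $(\omega,\epsilon)\in\mathcal G$. Since $2\,dt\wedge\epsilon\wedge\omega=\Omega_g\wedge\Omega_g$, this quadratic form is a non-zero multiple of $\det g$, and so it is Lorentzian. The equation is strictly hyperbolic, and the Cauchy problem provides a solution with any value of $dE$.

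\emph{Case 3: $\omega_0=0$ and $\mathcal G$ has rank at most two.} There is an equation $X_1E=f_1$. Take $X_1=\partial/\partial q^3$, subtract a particular solution, and eliminate $q^3$. We obtain real affine equations for the first and second derivatives of a function $E(q^1,q^2)$, and we may assume them consistent. If some combination of them has order one, we adjoin its derivatives. Let $\mathfrak s$ be the space of symmetric $2\times2$ matrices annihilated by the second order parts. If $\dim\mathfrak s=3$ there is no equation, and if $\dim\mathfrak s=2$ there is exactly one.

Make the system homogeneous with a constant $c$, as in Section \ref{s4}. Suppose that $\mathfrak s\otimes\C$ has a basis of at most two tensors $\eta^a\otimes\eta^a$. Then $(dE,c)$ satisfies a Darboux system. This covers $\mathfrak s=0$, a line spanned by a matrix of rank one, and a single elliptic or hyperbolic equation. If $\mathfrak s$ is spanned by a matrix of rank two, then differentiation determines all third derivatives of $E$. So the first and second derivatives, with $c$, satisfy a Darboux system with $s=0$. In all these cases Proposition \ref{reduce} applies.

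There remains a single equation $E_{11}+aE_1+bE_2=f$, in suitable coordinates centred at the given point. If $b\equiv0$, it is an ordinary differential equation with a parameter, and every value of $dE$ is attained. Otherwise we may assume $b<0$. The equation is then parabolic and has a smooth local solution \cite[Chapter 3]{Friedman}. It suffices to find two solutions of the homogeneous equation with independent differentials at $0$.

Under the scaling $(q^1,q^2)\mapsto(\varepsilon q^1,\varepsilon^2q^2)$, the operator multiplied by $\varepsilon^2$ converges smoothly on $[-1,1]^2$ to $E\mapsto E_{11}+b(0)E_2$. This limit annihilates $q^1$ and $q^2-b(0)(q^1)^2/2$. Solve the scaled equation with the values of these two polynomials on the parabolic boundary. By the maximum principle and the interior Schauder estimates \cite{Friedman}, the solutions converge to the polynomials in $C^1$ near $0$. For small $\varepsilon$ their differentials at $0$ are independent.
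\end{proof}

\section{The general case}\label{s6}

In this section we show that the inverse problem contains all linear partial differential equations. The link is provided by systems of the form
\begin{equation}\label{model}
d\bigl(F^a_\nu\,dp_a-h_\nu\bigr)=0,\qquad \nu=1,\dots,\nu_0 .
\end{equation}
The functions $F^a_\nu$ and the $1$-forms $h_\nu=h_{\nu i}dy^i$ are given on an open set $Y\subset\R^m$, and $p_1,\dots,p_l$ are unknown. Everything is real. Put
\[
F^a(t,y)=\sum_\nu t^\nu F^a_\nu(y),\qquad h_i(t,y)=\sum_\nu t^\nu h_{\nu i}(y).
\]
On $\R^{m+l}$, with coordinates $(x^i,z^a)$ and velocities $(y^i,\dot z^a)$, $y\in Y$, consider
\begin{equation}\label{tri}
\ddot x^i=0,\qquad \ddot z^a=(y^1)^2F^a(x^1,y),\qquad \sigma=(y^1)^2h_i(x^1,y)\,dx^i .
\end{equation}

\begin{lem}\label{encode}
Let $S$ and $\sigma$ be given by \eqref{tri}.
\begin{itemize}
\item[i)] If $F^a_\nu dp_a-h_\nu=d\ell_\nu$ for all $\nu$, then $\delta_SL=\sigma$ for
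\begin{equation}\label{explicit}
L=p_a(y)\dot z^a-y^1\sum_\nu\frac{(x^1)^{\nu+1}}{\nu+1}\,\ell_\nu(y).
\end{equation}
This Lagrangian is regular if $l=m$ and the $dp_a$ are independent.
\item[ii)] Let $L$ be any local solution of $\delta_SL=\sigma$. For fixed $x,z,\dot z$, the functions $p_a=\partial L/\partial\dot z^a$ of $y$ solve \eqref{model}. Moreover, $(\partial p_a/\partial\dot z^b)\,dF^a_\nu=0$ for all $b$ and $\nu$.
\end{itemize}
\end{lem}

\begin{proof}
For \eqref{explicit}, the $dz^a$ component of $\delta_SL$ is $Sp_a=0$. The $dx^i$ component is
\[
(y^1)^2\sum_\nu(x^1)^\nu\bigl(F^a_\nu\pv_ip_a-\pv_i\ell_\nu\bigr)=\sigma_i .
\]
The Hessian has a zero $(z,z)$ block and mixed block $(\pv_ip_a)$. This proves i).

For ii), write $t=x^1$. The matrix $N$ maps $x$-directions to $z$-directions and kills $z$-directions, and the product of two matrices of this shape is zero. Also $S$ acts as $y^1\partial_t$ on functions of $(t,y)$. The definitions give
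\[
R^a_k=\tfrac12(y^1)^3\partial_t\pv_kF^a,\qquad Q(\sigma)_{ik}=\tfrac12(y^1)^3\partial_t(\pv_kh_i-\pv_ih_k),
\]
and all other components vanish. Since $P(\sigma)$ has only $(x,x)$ components, induction gives $P(\sigma)\wedge\Phi_j=0$, $\Phi_j=(y^1\partial_t)^j\Phi$ and $Q_j=(y^1\partial_t)^jQ(\sigma)$.

The Hessian of $L$ has entries $g_{ia}=\pv_ip_a$ and $g_{ba}=\partial p_a/\partial\dot z^b$. In \eqref{hier} we cancel the power of $y^1$, which is allowed everywhere by continuity. The $(x,x)$ and $(z,x)$ blocks then say that the polynomials
\[
\sum_\nu t^\nu\bigl(dF^a_\nu\wedge dp_a-dh_\nu\bigr),\qquad \sum_\nu t^\nu g_{ba}\,dF^a_\nu
\]
have all their derivatives of positive order equal to zero at $t=x^1$. Here $x,z,\dot z$ are frozen in the coefficients and $d$ acts on $y$. Since $\nu\geq1$, all the coefficients vanish.
\end{proof}

Next we remove the force field by doubling the variables, in the spirit of Bateman's dual system \cite{Bateman}. Additional equations ensure that a regular Lagrangian of the doubled system always yields a solution of \eqref{model}.

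\begin{lem}\label{double}
Let $m\ge2$ and $n\ge2(m+l)$. To each system \eqref{model} corresponds a semispray on $\{u\in T\R^n: y=(y^1,\dots,y^m)\in Y\}$ with the following property. The equation $\delta_SL=0$ has a regular solution near $u$ if and only if \eqref{model} has a solution near $y(u)$.
\end{lem}

\begin{proof}
On $Y\times\R^l$, with coordinates $(y^i,\eta_a)$, consider the following system for $(p_a,q_i)$:
\begin{equation}\label{doubled}
d\Bigl(F^a_\nu dp_a+\sum_i(\eta_a\pv_iF^a_\nu-h_{\nu i})\,dq_i\Bigr)=0,\qquad d\bigl(y^idq_j+y^jdq_i\bigr)=0 .
\end{equation}
It has the form \eqref{model} with no inhomogeneous terms. Let $S$ be its semispray \eqref{tri}, completed to dimension $n$ by further equations $\ddot z=0$. The force field is zero.

If $\varphi_a(y)$ solves \eqref{model}, put $p_a=\eta_a+\varphi_a(y)$ and $q_i=y^i$. The first $1$-form in \eqref{doubled} becomes $d(\eta_aF^a_\nu)+F^a_\nu d\varphi_a-h_\nu$, and the second becomes $d(y^iy^j)$. Both are closed. The map $(p,q)$ is a local diffeomorphism. So \eqref{explicit}, plus the kinetic energy of the added coordinates, is a regular Lagrangian.

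Conversely, let $L$ be a regular Lagrangian for $S$, and let $(p,q)$ be given by Lemma \ref{encode} ii). The second group of equations in \eqref{doubled} gives $dq_i=c_i\,dy^i$ when $i=j$, and $c_i=c_j$ when $i\neq j$. Thus $dq_i=c\,dy^i$, and $c$ is locally constant because $m\geq2$.

Apply the last assertion of Lemma \ref{encode} ii) to the equation with $i=j$. It shows that $q_i$ does not depend on any velocity of type $\dot z$. If $c$ were zero, the row of the Hessian formed by the velocity derivatives of $q_i$ would vanish. Hence $c\ne0$. On a slice $\eta=\mathrm{const}$, the first group of equations says that $F^a_\nu dp_a-c\,h_\nu$ is closed. So $p/c$ solves \eqref{model}.
\end{proof}

\begin{thm}\label{univ}
Consider any finite linear system
\begin{equation}\label{pde}
\sum_{|\gamma|\le k}a^\gamma(v)\,\partial^\gamma\psi=f(v)
\end{equation}
for a vector valued function $\psi$, with smooth real coefficients on an open set $D\subset\R^d$. There is an explicit semispray $S$ on $\{u\in T\R^n: v(u)=(y^2,\dots,y^{d+1})\in D\}$ such that, for every $u$, the following are equivalent:
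\begin{itemize}
\item[i)] $\delta_SL=0$ has a regular solution near $u$;
\item[ii)] the system \eqref{pde} has a smooth solution near $v(u)$.
\end{itemize}
The dimension $n$ depends only on $d$, $k$ and the number of components of $\psi$. If $a^\gamma$ and $f$ are analytic, the equivalence also holds for analytic solutions. If they are polynomials with rational coefficients, so are the coefficients of $S$.
\end{thm}

\begin{proof}
By Lemma \ref{double}, it suffices to find a system \eqref{model} on $\R\times D$ that is solvable near $(s,v)$ exactly when \eqref{pde} is solvable near $v$. Take vector valued unknowns $p_\gamma,p'_\gamma$ for $|\gamma|\le k$, and put
\[
\beta=\sum_\gamma a^\gamma(dp'_\gamma-s\,dp_\gamma)-f\,ds .
\]
Let $\gamma+i$ denote $\gamma$ with its $i$-th entry raised by one. We impose
\begin{align}
&ds\wedge(dp'_\gamma-s\,dp_\gamma)=0 &&(|\gamma|\le k),\label{e1}\\
&dv^i\wedge dp_{\gamma+i}=0,\qquad ds\wedge dp_\gamma+dv^i\wedge dp'_{\gamma+i}=0 &&(|\gamma|<k),\label{e2}\\
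&d\beta=0,\qquad d(v^1\beta)=0.\label{e3}
\end{align}
All these equations have the form \eqref{model}. For instance, \eqref{e1} is $d(s\,dp'_\gamma-\frac12s^2dp_\gamma)=0$. If $\psi$ solves \eqref{pde}, then $p_\gamma=\partial^\gamma\psi$ and $p'_\gamma=s\,\partial^\gamma\psi$ solve them.

Conversely, take a solution of \eqref{e1}--\eqref{e3}. By \eqref{e1}, $dp'_\gamma-s\,dp_\gamma=\psi_\gamma\,ds$ for some functions $\psi_\gamma$. Differentiating gives $ds\wedge d\psi_\gamma=ds\wedge dp_\gamma$. In \eqref{e2}, subtract $s$ times the first equation from the second. We obtain
\[
ds\wedge\bigl(d\psi_\gamma-\psi_{\gamma+i}\,dv^i\bigr)=0 .
\]
So $\psi_\gamma=\partial^\gamma\psi_0$ on each slice $s=\mathrm{const}$. Finally, $\beta=(\sum a^\gamma\psi_\gamma-f)\,ds$, and \eqref{e3} gives $dv^1\wedge\beta=0$. Hence $\psi_0$ solves \eqref{pde} on each slice.

The constructions here and in Lemmas \ref{encode} and \ref{double} preserve analyticity of solutions. The formulae for $S$ are rational polynomials in the coordinates, the data and their first derivatives. This gives the last two assertions.
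\end{proof}

\section{Examples}\label{s7}

\subsection{Systems that are formally Lagrangian everywhere and Lagrangian nowhere}

On $\R^3$ put
\[
\zeta=y^1+iy^2,\qquad \omega=y^3+i|\zeta|^2,\qquad Z=\frac{\partial}{\partial\bar\zeta}-i\zeta\frac{\partial}{\partial y^3}.
\]
Lewy \cite{Lewy} proved that there is a smooth complex function $f$ on $\R^3$ such that $Z\psi=f$ has no smooth solution on any non-empty open set.

\begin{thm}\label{lewy}
\begin{itemize}
\item[i)] For every $n\ge7$ there are a polynomial semispray and a smooth force field on $T\R^n$ such that, at every point $u$, the set $\HH(u)$ is empty while $\HH_\infty(u)$ contains a positive definite matrix.
\item[ii)] For every $n\ge14$ there is a smooth semispray $S$ on $T\R^n$ such that $\delta_SL=0$ has no regular solution on any non-empty open set. Yet at every point, $S$ has the same Taylor series as the Euler--Lagrange semispray of some regular Lagrangian.
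\end{itemize}
\end{thm}

\begin{proof}
Let $f$ be Lewy's function. For complex unknowns $p,p'$ consider
\begin{equation}\label{lewymodel}
d\bigl(\zeta\,dp+\omega\,dp'-f\,d\bar\zeta\bigr)=0 .
\end{equation}
Its real and imaginary parts form a system \eqref{model} with $m=3$, $l=4$ and polynomial $F^a_\nu$. Locally, \eqref{lewymodel} says that
\[
p\,d\zeta+p'd\omega+f\,d\bar\zeta=d\psi
\]
for some $\psi$. The coframe $d\zeta,d\omega,d\bar\zeta$ takes the values $0,0,1$ on $Z$. So \eqref{lewymodel} is locally solvable exactly where $Z\psi=f$ is, that is, nowhere.

Fix $y_0\in\R^3$. The plane $y^1=y^1_0$ is non-characteristic for $Z$. So there is a unique formal power series solution of $Z\psi=f$ at $y_0$ that vanishes on this plane, and its coefficients depend continuously on $y_0$. By Borel's lemma it is the Taylor series of a smooth function $\psi_0$. Then $f_0=Z\psi_0$ has the same Taylor series as $f$ at $y_0$. With $f_0$ in place of $f$, equation \eqref{lewymodel} has a solution, and the $1$-form in it has the primitive $\zeta p+\omega p'-\psi_0$.

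For ii), apply Lemma \ref{double} to $f$ and to $f_0$. The two semisprays have the same Taylor series at all points over $y_0$. The second has a regular Lagrangian near these points, while the first has none anywhere.

For i), take \eqref{tri}, with $n-7$ further coordinates $z^a$ for which $F^a=0$. By Lemma \ref{encode} ii), all the sets $\HH(u)$ are empty. If $u$ lies over $y_0$, the Lagrangian \eqref{explicit} built from $\psi_0$ solves $\delta_SL=\sigma$ to infinite order at $u$. Its Hessian at $u$ is a continuous function of $u\in\R^{2n}$. Choose $L_0=\chi(|u|^2)$, with $\chi$ smooth, convex and increasing so fast that adding the Hessian of $L_0$ makes this matrix positive definite at every $u$. Replacing $\sigma$ by $\sigma+\delta_SL_0$ translates both $\HH(u)$ and $\HH_\infty(u)$ by the Hessian of $L_0$. This proves i).
\end{proof}

These examples satisfy every pointwise necessary condition on the derivatives of $S$ and $\sigma$, of finite or infinite order. In particular, the hypotheses on $S$ in Theorem \ref{main} and on $n$ in Theorem \ref{dim2} cannot be dropped.

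\subsection{An undecidable family of polynomial systems}

The equation used below is due to Denef and Lipshitz \cite{DL}, who applied it to power series solutions. For related results on analytic and smooth solutions, see \cite{Paramonov}.

\begin{thm}\label{undec}
There is an integer $n$ for which no algorithm solves the following problem. Given polynomials $G^1,\dots,G^n$ with rational coefficients, decide whether \eqref{sode} is equivalent to the Euler--Lagrange equations of a regular Lagrangian near the point $x=0$, $y=(1,0,\dots,0)$. This holds both for smooth and for analytic Lagrangians.
\end{thm}

\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, there is an integer polynomial $\Pi(j,\gamma_1,\dots,\gamma_d)$ with the following property: no algorithm decides, for a given $j\in\mathbb N$, whether $\Pi(j,\cdot)$ has a zero in $\mathbb N^d$. Here $0\in\mathbb N$. Consider the equation
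\[
(1-v^1)\cdots(1-v^d)\;\Pi\Bigl(j,v^1\frac{\partial}{\partial v^1},\dots,v^d\frac{\partial}{\partial v^d}\Bigr)\psi=1 .
\]
The Taylor coefficients at $0$ of a smooth solution satisfy $\Pi(j,\gamma)\psi_\gamma=1$ for all $\gamma\in\mathbb N^d$. If $\Pi(j,\cdot)$ has a zero, there is thus no smooth solution near $0$. If it has none, then $|\Pi(j,\gamma)|\ge1$, and $\sum_\gamma v^\gamma/\Pi(j,\gamma)$ is an analytic solution.

The order of these equations is bounded independently of $j$. Theorem \ref{univ} converts them, effectively, into polynomial semisprays of one fixed dimension. An algorithm as in the statement would therefore decide whether $\Pi(j,\cdot)$ has a zero.
\end{proof}

\end{document}
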